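# A short proof of the classification of finite irreducible modules over Lie conformal superalgebras of type W and S

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boyallian, Kac, Liberati and Rudakov classified the finite irreducible modules over $W_n$, $S_{n,b}$ and $\tilde S_n$ by computing singular vectors. We give one short proof for all these algebras, without solving any singular vector equations. A three-term operator identity shows that only modules of forms can be reducible. A Clifford algebra argument then gives their irreducible quotients. We also show that the twisting parameter, omitted in the original statement for the deformed algebras, must be kept.

## 1. Introduction

**Previous results.** The classification is due to Boyallian, Kac, Liberati and Rudakov [BKLR]. The cases $W_0$, $W_1$ and $S_{2,0}$ had been treated in [CK, CL]. The proof in [BKLR] follows Rudakov's method [R]. In type W, two reduction lemmas lead to thirteen families of equations for a singular vector, which are solved by cases. Type S needs a second computation, with an extra family of solutions.

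A later method, due to Liu, Lu and Zhao [LLZ], tests tensor modules for irreducibility with quadratic elements of the enveloping algebra. These resemble the differentiators of [BF]. The results of [LLZ] are used in [L+] to simplify Rudakov's theorem for ordinary vector fields, and Xue and Wang [XW] treat Witt superalgebras.

The closest work is that of Hu, Lü and Wang [HLW] on divergence-free Laurent vector fields in dimension $1|n$. They show that reducibility forces $E_{0i}E_{0j}=0$, by extracting a cubic coefficient from a long operator expansion and applying the density theorem. They also study the simple subquotients. In their modules the even coordinate is invertible, whereas here it is locally nilpotent.

**What is new.** The contribution is the proof, which makes three simplifications.

1. The relations $E_{0i}E_{0j}=0$ and their type W counterparts all follow from the single identity (3), which is checked in one line. In type W this is essentially the idea of [LLZ]. The new point is that the same identity suffices in type S.
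2. One Clifford algebra argument (Lemma 3) proves irreducibility for both degenerate series and both types. It adapts the Clifford vacuum construction of supersymmetry [SS].
3. One reduction treats $W_n$, $S_{n,b}$ and $\tilde S_n$ together. It also shows that the list has no repetitions, which corrects the statement for the deformed algebras (Section 6).

No result of [BKLR] and no irreducibility theorem for tensor modules is used.

## 2. Setting and statement

We work over $\mathbb C$ with the usual sign rule. Modules are $\mathbb Z/2$-graded and are classified up to parity reversal.

### 2.1. The algebras

Let $\Lambda=\Lambda(\xi_1,\dots,\xi_n)$ and $\xi_*=\xi_1\cdots\xi_n$. Let $A=\mathbb C[[t]]\otimes\Lambda$, with maximal ideal $\mathfrak m$. Write $x_0=t$, $x_i=\xi_i$ and $\partial_i=\partial/\partial x_i$, and let $|i|$ be the parity of $x_i$. Put
$$\mathcal W=\bigoplus_{j=0}^nA\partial_j,\qquad \operatorname{div}(f\partial_j)=(-1)^{|f||j|}\partial_jf,\qquad \mathcal S=\ker\operatorname{div},\qquad \mathcal S'=[\mathcal S,\mathcal S].$$
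For a subalgebra $L\subset\mathcal W$ let $L_{(k)}=L\cap\mathfrak m^{k+1}\mathcal W$. We identify $\mathcal W_{(0)}/\mathcal W_{(1)}$ with $\mathfrak{gl}(1|n)$ by $x_i\partial_j\mapsto E_{ij}$.

For a free $\mathbb C[\partial]$-module $R$ of finite rank, put $\mathcal A(R)=\mathbb C[[t]]\otimes_{\mathbb C[\partial]}R$, where $\partial$ acts on $\mathbb C[[t]]$ as $-d/dt$. For $a\in R$ put $a_\lambda=e^{\lambda t}\otimes a$. If $R$ is a Lie conformal superalgebra, then $\mathcal A(R)$ is its completed annihilation algebra, with bracket $[a_\lambda,a'_\mu]=[a_\lambda a']_{\lambda+\mu}$.

The Lie conformal superalgebra $W_n=\mathbb C[\partial]\otimes\bigoplus_{j=0}^n\Lambda\partial_j$ is defined by $\mathcal A(W_n)=\mathcal W$. For $b\in\mathbb C$, define a $\mathbb C[\partial]$-linear map $\operatorname{Div}_b:W_n\to\mathbb C[\partial]\otimes\Lambda$ by
$$\operatorname{Div}_b(f\partial_0)=(b-\partial)f,\qquad \operatorname{Div}_b(f\partial_j)=(-1)^{|f|}\partial_jf\quad(j\ge1).$$
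Then $S_{n,b}=\ker\operatorname{Div}_b$ and, for even $n$, $\tilde S_n=\{a:\operatorname{Div}_0((1+\xi_*)a)=0\}$. We consider two types.

- **Type W:** $R=W_n$ with $n\ge0$, and $\mathfrak g=\mathfrak{gl}(1|n)$.
- **Type S:** $R=S_{n,b}$ or $\tilde S_n$ with $n\ge2$, and $\mathfrak g=\mathfrak{sl}(1|n)$.

Besides elementary highest weight theory, we use the following standard facts.

**(i)** The algebras $R$, $\mathcal W$ and $\mathcal S'$ (for $n\geq2$) are simple. Moreover, $\mathcal S'$ is the hyperplane in $\mathcal S$ of fields in which the monomial $\xi_*\partial_0$ does not occur [K, FK].

**(ii)** An $R$-module is the same as a continuous $\mathcal A(R)$-module with an even operator $\partial$ satisfying $[\partial,g\otimes a]=-g'\otimes a$. The $\lambda$-action is the action of the series $a_\lambda$ [CK]. Continuous means that every vector has open annihilator. The module is *finite* if it is finitely generated over $\mathbb C[\partial]$.

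**(iii)** A set of homogeneous nilpotent operators on a nonzero finite-dimensional superspace, closed under supercommutators, has a common null vector. This is a case of Jacobson's form of Engel's theorem [J, Ch. II, §2].

### 2.2. Tensor modules

Let $P=A[t^{-1}]/A$ and $\theta=t^{-1}\xi_*\in P$. Every element of $P$ is killed by a power of $\mathfrak m$, and the subspace killed by $\mathfrak m$ is $\mathbb C\theta$. Also, $\theta$ freely generates $P$ over the supercommutative algebra $\mathbb C[\partial_0,\dots,\partial_n]$.

For a finite-dimensional $\mathfrak{gl}(1|n)$-module $U$, let $T(U)=P\otimes U$. It is an $A$-module, and $\mathcal W$ acts by the usual Lie derivative of tensor fields:
$$\pi(f\partial_j)=f\partial_j\otimes1+\sum_{i=0}^n(-1)^{|i|(|f|+1)}\,\partial_i(f)\otimes E_{ij}.\tag{1}$$
Note that $[\pi(X),f]=X(f)$ for $f\in A$.

Throughout, we write $V=\theta\otimes U$. This subspace is killed by $\mathcal W_{(1)}$. As a $\mathfrak{gl}(1|n)$-module it is $U$ twisted by the character $-\operatorname{str}$. Since $V$ freely generates $T(U)$ over $\mathbb C[\partial_0,\dots,\partial_n]$, the PBW theorem gives
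$$T(U)=\operatorname{Ind}_{L_{(0)}}^LV\tag{2}$$
for $L=\mathcal W$, and hence for every subalgebra $L$ with $L+\mathcal W_{(0)}=\mathcal W$.

For $\alpha\in\mathbb C$, setting $\partial=\alpha-\partial_0$ makes $T(U)$ and its $\mathcal W$-quotients into finite $W_n$-modules, hence into finite $R$-modules. We indicate this structure by a subscript $\alpha$.

### 2.3. Forms

Let $y_0=dt$ be odd and $y_i=d\xi_i$ be even, and put $\iota_j=\partial/\partial y_j$. Consider the spaces
$$F=\Lambda(y_0)\otimes\mathbb C[y_1,\dots,y_n],\qquad G=\Lambda(y_0)\otimes\bigotimes_{i=1}^n\mathbb C[y_i^{\pm1}]/\mathbb C[y_i].$$
If $n=1$, consider also $\Lambda(y_0)\otimes y_1^c\,\mathbb C[y_1^{\pm1}]$ for $c\notin\mathbb Z$. Let $E_{ij}$ act on these spaces as $(-1)^{|i|+|j|}y_i\iota_j$. We call their nonzero components of fixed total degree **form modules**. They are irreducible over $\mathfrak g$, because their monomials have distinct weights and can be reached from one another by the $E_{ij}$ with $i\ne j$.

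For $k\ge0$, let $F^k\subset F$ be the component of degree $k$, and let $G^k\subset G$ be the component of degree $1-n-k$. Then $G^0$ is the one-dimensional module with character $\operatorname{str}$. Multiplication $F^k\otimes G^k\to G^0$ is an invariant perfect pairing. The modules $\Omega^k=T(F^k)$ and $\Sigma^k=T(G^k)$ consist of differential forms and of integral forms [BL], respectively.

The de Rham operator $d=\sum_i\partial_i\otimes y_i$ satisfies $d^2=0$ and Cartan's formula $\pi(f\partial_j)=[f\otimes\iota_j,d]$. It therefore supercommutes with $\mathcal W$. It maps $\Omega^k$ to $\Omega^{k+1}$ and $\Sigma^k$ to $\Sigma^{k-1}$.

### 2.4. The theorem

From now on $U$ is a finite-dimensional irreducible $\mathfrak g$-module. In type S we fix, for each $U$, one extension to $\mathfrak{gl}(1|n)=\mathfrak g\oplus\mathbb C\,\mathrm{id}$. The trivial module is extended as $G^0$, the other form modules by their given action, and the remaining modules arbitrarily.

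Define $\mathcal W$-modules
$$J(U)=\begin{cases}0&\text{if $U$ is not a form module},\\ \ker d&\text{if $U$ is a form module other than $G^0$},\\ \sum_i\partial_iT(U)&\text{if }U=G^0,\end{cases}\qquad I(U)=T(U)/J(U).$$
The module $V$ is trivial exactly when $U=G^0$. In that case $I(U)$ is the trivial one-dimensional module, by (2).

**Theorem.** *Let $R$ be of type W or S. The map $(U,\alpha)\mapsto I_\alpha(U)$, where $U\not\cong G^0$ and $\alpha\in\mathbb C$, is a bijection onto the isomorphism classes of finite irreducible $R$-modules with nonzero action.*

*For $n\ge2$ these modules are therefore:*

- **(a)** *$T_\alpha(U)$, where the $\mathfrak g$-module $U$ is none of $F^k$ $(k\ge1)$ and $G^k$ $(k\ge0)$;*
- **(b)** *$\Sigma^k_\alpha/\ker d$, for $k\ge1$;*
- **(c)** *$\Omega^k_\alpha/\ker d$, for $k\ge1$.*

The second statement follows from the first because $d$ is injective on $\Omega^0$. Section 6 restates the list in terms of conformal duals, as in [BKLR].

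## 3. Submodules of tensor modules

In this section $L=\mathcal W$ in type W, $L=\mathcal S'$ in type S, and $T=T(U)$.

**Lemma 1.** *If $T$ is reducible over $L$, then $(E_{0i}-\delta_{0i})E_{0j}=0$ on $U$. This holds for all $i,j\ge0$ in type W, and for all distinct $i,j\ge1$ in type S.*

*Proof.* A nonzero $A$-stable $L$-submodule of $T$ contains a nonzero vector killed by $\mathfrak m$. It thus meets $V$, and so equals $T$.

Let $N$ be an $L$-submodule with $0\ne N\ne T$. Since $[\pi(X),f]=X(f)$, both $AN$ and $N^\circ=\{m\in T:Am\subset N\}$ are $A$-stable $L$-submodules. Hence $AN=T$ and $N^\circ=0$.

Let $X=f\partial_i$ and $Y=g\partial_j$, and put $\sigma_X=f\otimes E_{0i}$ and $\sigma_Y=g\otimes E_{0j}$. By (1), $\pi(t^aX)=t^a\pi(X)+at^{a-1}\sigma_X$, and likewise for $Y$. Since $t$ commutes with $\sigma_X$ and $[\pi(X),t]=\delta_{0i}f$, we get
$$\begin{aligned}&\pi(t^2X)\pi(Y)-2\pi(tX)\pi(tY)+\pi(X)\pi(t^2Y)\\ &\qquad=[[\pi(X),t],t]\,\pi(Y)+2[\pi(X),t]\,\sigma_Y-2\sigma_X\sigma_Y=\pm2\,fg\otimes B,\end{aligned}\tag{3}$$
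where $B=(E_{0i}-\delta_{0i})E_{0j}$.

Every monomial of $A$ can be written as $fg$ in such a way that all $t^aX$ and $t^aY$ lie in $L$. In type W take $g=1$. In type S take $g=\xi_i$ if the monomial contains $\xi_i$, and $g=1$ otherwise. Then $\partial_if=\partial_jg=0$, so the fields lie in $\mathcal S'$ by (i).

Thus (3) gives $(A\otimes B)N\subset N$, that is, $BN\subset N^\circ=0$. As $B$ supercommutes with $A$, it kills $AN=T$. ∎

**Lemma 2.** *If $U$ satisfies the relations of Lemma 1, then $U$ is a form module.*

*Proof.* Let $u$ be a highest weight vector, so that $E_{ij}u=0$ for $0\le i<j$. For $i\ge1$, let $w_i$ be its eigenvalue under $[E_{0i},E_{i0}]=E_{00}+E_{ii}$. Then $E_{0i}E_{i0}u=w_iu$, and $w_i-w_{i+1}\in\mathbb Z_{\ge0}$.

For $1\le i<j$, the vector $E_{i0}u$ is killed by $E_{0j}$ and has eigenvalue $w_j-1$ under $E_{00}+E_{jj}$. Therefore
$$0=E_{0i}E_{0j}E_{j0}E_{i0}u=w_i(w_j-1)u.$$
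Let $n\ge2$. If $w_1\ne0$, then $w=(k,1,\dots,1)$ with $k\ge1$. If $w_1=0$, then $w_n\le0$, and so $w=(0,\dots,0,-k)$ with $k\ge0$. These are the weights of the highest vectors
$$y_0y_1^{k-1}\in F^k,\qquad y_0y_1^{-1}\cdots y_{n-1}^{-1}y_n^{-1-k}\in G^k.$$
This settles type S. For $n=1$, any $w_1\in\mathbb C$ is the weight of the highest vector $y_0y_1^{w_1-1}$ of a form module.

In type W it remains to find the eigenvalue $\mu$ of $E_{00}$ on $u$. The relations give $(\mu-1)\mu=0$ and
$$0=(E_{00}-1)E_{0i}E_{i0}u=(\mu-1)w_iu\qquad(i\geq 1).$$
So either $\mu=1$, as for the highest vectors above, or $\mu=0$ and $w=0$, in which case $U=F^0$. ∎

**Lemma 3.** *Let $U$ be a form module and $Z=\ker d\subset T$. Every nonzero $L$-submodule $N\subset Z$ has finite codimension in $Z$.*

*Proof.* The module $T$ is free of finite rank over $\mathbb C[\partial_0]$. Extend scalars to $K=\mathbb C(\partial_0)$, so that
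$$0\ne N_K\subset Z_K\subset T_K=K\otimes\Lambda\otimes U.$$
It suffices to prove $N_K=Z_K$.

The fields $\partial_i$ and $\xi_i\partial_0$ for $i\ge1$, and the algebra $\mathfrak{sl}_n$ of traceless linear fields in the $\xi$'s, lie in $L$ and commute with $\partial_0$. They therefore act $K$-linearly on all three spaces. We have
$$[\partial_i,\xi_j\partial_0]=\delta_{ij}\partial_0,\qquad[\partial_i,\partial_j]=[\xi_i\partial_0,\xi_j\partial_0]=0.$$
Since $\partial_0$ is now a nonzero scalar, these are the relations of the Clifford algebra $\operatorname{End}_K(K\otimes\Lambda)$. Every module over this matrix algebra is generated by its *vacuum space*, the common kernel of $\partial_1,\dots,\partial_n$.

The vacuum space of $T_K$ is $K\otimes U$. On it, $d=\partial_0\otimes y_0$, and $\mathfrak{sl}_n$ acts through $U$. So the vacuum space of $Z_K$ is $K\otimes U_0$, where $U_0$ is spanned by the monomials of $U$ that contain $y_0$.

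Now $U_0$ is a symmetric power of the standard $\mathfrak{sl}_n$-module or of its dual (a line if $n\le1$). Hence $K\otimes U_0$ is irreducible over $K\otimes\mathfrak{sl}_n$. The vacuum space of $N_K$ is a nonzero submodule of it. So the two vacuum spaces agree, and $N_K=Z_K$. ∎

We will use the following element of $L_{(0)}$:
$$h=t\partial_0+\sum_{i\geq1}\xi_i\partial_i\ \text{ in type W},\qquad h=nt\partial_0+\sum_{i\geq1}\xi_i\partial_i\ \text{ in type S}.$$
The eigenvalues of $\operatorname{ad}h$ are integers, and are negative on $\partial_0,\dots,\partial_n$. Moreover,
$$\operatorname{ad}h\ \text{ has no zero eigenvalue on }L_{(1)}.\tag{4}$$
This is clear in type W. In type S, the only monomial field of weight zero in $\mathcal W_{(1)}$ is $\xi_*\partial_0$, which is not in $\mathcal S'$.

**Proposition 4.** *$J(U)$ is the largest proper $L$-submodule of $T$. The subspace of $I(U)$ killed by $L_{(1)}$ is $V$.*

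*Proof.* We first show that $I(U)$ is irreducible. If $U$ is not a form module, this follows from Lemmas 1 and 2. For $U=G^0$ it is clear.

For any other form module, some $y_i$ is nonzero on $U$. So $I(U)\cong dT$ is a nonzero submodule of $\ker d$ in the next degree. Let $0\ne N\subset dT$ be a submodule. By Lemma 3, $dT/N$ is finite-dimensional. Since $L$ is simple and infinite-dimensional, it acts trivially on $dT/N$. But $dT/N$ is generated by the image of $V=\mathfrak gV$, so it is zero.

Next, $h$ is diagonalizable on the irreducible module $V$, with eigenvalues in one coset of $\mathbb Z$. It is therefore diagonalizable on $T=\mathbb C[\partial_0,\dots,\partial_n]V$, and its top eigenspace lies in $V$. A proper submodule meets $V$ trivially, so it lies in the sum of the other eigenspaces. Thus the sum of all proper submodules is proper, and it must equal $J(U)$.

Finally, grade $T$ by $\deg V=0$ and $\deg\partial_i=-1$. This is compatible with the standard grading of $L$, and $J(U)$ is graded. So the subspace of $I(U)$ killed by $L_{(1)}$ is graded, and its degree zero part is $V$. By PBW, its part of negative degree generates a submodule lying in negative degrees. By irreducibility that part is zero. ∎

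## 4. The deformed algebras

**Lemma 5.** *In type S, the map $\mathcal A(R)\to\mathcal W$ is a topological isomorphism onto $\phi(\mathcal S')$, where $\phi$ is the automorphism of $\mathcal W$ given by a coordinate change tangent to the identity. Proposition 4 holds for $L=\phi(\mathcal S')$.*

*Proof.* The isomorphism $\mathcal A(R)\cong\mathcal S'$ is known [FK], but we need its position inside $\mathcal W$. Put $\rho=e^{bt}$ for $S_{n,b}$. Put $\rho=1+\xi_*$ and $b=0$ for $\tilde S_n$. Let $\Delta:W_n\to\mathbb C[\partial]\otimes\Lambda$ be the map whose kernel defines $R$. The induced map $\mathcal A(\Delta):\mathcal W\to A$ has kernel
$$\mathcal S_\rho=\{X:\operatorname{div}(\rho X)=0\}.$$

The image of $\Delta$ is free, with a basis consisting of $(b-\partial)\xi_*$ and the monomials of $\Lambda$ other than $\xi_*$. So $W_n=R\oplus C$ with $C\cong\operatorname{im}\Delta$, and $\mathcal W=\mathcal A(R)\oplus\mathcal A(C)$ topologically. On $\mathcal A(C)$ the map $\mathcal A(\Delta)$ has matrix $\operatorname{diag}(b+d/dt,1,\dots,1)$, whose kernel is one-dimensional. Hence $\mathcal A(R)$ has codimension one in $\mathcal S_\rho$.

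The coordinate change $(t,\xi)\mapsto(\int_0^t\rho\,dt,\ \xi)$ is tangent to the identity and has Berezinian $\rho$. It gives an automorphism $\phi$ with $\phi(\mathcal S)=\mathcal S_\rho$. Since $R$ is simple, the derived algebra of $\mathcal A(R)$ is dense in $\mathcal A(R)$. Hence $\mathcal A(R)\subset\phi(\mathcal S')$. Both have codimension one in $\mathcal S_\rho$, so they are equal.

The automorphism $\phi$ preserves each $\mathcal W_{(k)}$ and is the identity on $\mathcal W_{(0)}/\mathcal W_{(1)}$. By (2), there is a linear automorphism $\Phi$ of $T(U)$ that fixes $V$ and satisfies $\Phi\pi(X)=\pi(\phi X)\Phi$. It carries $\mathcal S'$-submodules bijectively to $\phi(\mathcal S')$-submodules. It preserves $J(U)$, which by Proposition 4 is also the largest proper $\mathcal W$-submodule. So $\Phi$ transports both assertions of Proposition 4. ∎

## 5. Proof of the theorem

Let $L=\mathcal A(R)\subset\mathcal W$. By Lemma 5, in all cases $L+\mathcal W_{(0)}=\mathcal W$, $L_{(0)}/L_{(1)}=\mathfrak g$, and Proposition 4 holds. So does (4), with $\phi(h)$ in place of $h$ in type S. In particular, each $I_\alpha(U)$ with $U\not\cong G^0$ is finite and irreducible, with nonzero action.

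Conversely, let $M$ be a finite irreducible $R$-module with nonzero action. Put
$$M_k=\{m\in M:L_{(k)}m=0\}.$$
These spaces are $L_{(0)}$-stable. They are nonzero for large $k$, by continuity.

**Step 1: each $M_k$ is finite-dimensional.** This is a case of [BDK, Lemma 14.4], and we include the argument. Let $a^1,\dots,a^r$ generate $R$ over $\mathbb C[\partial]$. The map $m\mapsto(a^i_\lambda m)_i$ is injective, since its kernel is a proper submodule.

Put $\nu=\partial+\lambda$. Each element of $M[\lambda]$ is uniquely of the form $\sum_l\nu^lm_l$ with $m_l\in M$, and its degrees in $\nu$ and in $\lambda$ agree. We have $a^i_\lambda(q(\partial)m)=q(\nu)\,a^i_\lambda m$. As $M$ is finite, there is thus a finite-dimensional subspace $D\subset M$ with $a^i_\lambda M\subset\bigoplus_l\nu^lD$ for all $i$.

Choose $l_0$ such that $t^l\otimes a^i\in L_{(k)}$ for all $i$ and all $l\ge l_0$. Then $M_k$ embeds in $(\bigoplus_{l<l_0}\nu^lD)^r$.

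**Step 2: $M_1\ne0$.** Take $k$ with $M_k\ne0$. The homogeneous eigenvectors of $\operatorname{ad}h$ in $L_{(1)}$, together with $0$, are closed under brackets and span a dense subspace of $L_{(1)}$. By (4), each of them shifts the generalized eigenspaces of $h$, and so acts nilpotently on $M_k$. Now apply (iii).

**Step 3: $M$ is in the list.** We have $L+\mathcal W_{(0)}=\mathcal W$ and $\mathfrak g+\mathbb C\,\mathrm{id}=\mathfrak{gl}(1|n)$. So we can fix an even $X_0\in L$ such that $\partial_0-X_0$ lies in $\mathcal W_{(0)}$ and has central image in $\mathfrak{gl}(1|n)$. By (ii), on any $R$-module the operator $z=\partial+X_0$ satisfies
$$[z,Y]=-[\partial_0-X_0,Y]\qquad(Y\in L).$$
The right side lies in $L_{(1)}$ when $Y\in L_{(0)}$. Hence $z$ preserves $M_1$ and commutes there with $\mathfrak g$.

Choose an irreducible $\mathfrak g$-submodule in an eigenspace of $z$ on $M_1$. Identify it with $V=\theta\otimes U$ for the appropriate $U$. On $V\subset T_\alpha(U)$, the operator $z=\alpha-\pi(\partial_0-X_0)$ acts as $\alpha$ minus a scalar that depends only on $U$. So exactly one $\alpha$ makes the two eigenvalues of $z$ agree.

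For this $\alpha$, (2) gives a nonzero $L$-map $\psi:T_\alpha(U)\to M$. The map $z\psi-\psi z$ is an $L$-map that vanishes on $V$, so it is zero. Therefore $\psi$ commutes with $\partial$, and it is onto.

By Proposition 4, $\ker\psi\subset J(U)$. Since $J(U)$ is a proper $R$-submodule and $M$ is irreducible, $\ker\psi=J(U)$. Thus $M\cong I_\alpha(U)$. The action is nonzero, so $U\not\cong G^0$.

**Step 4: there are no repetitions.** For $M=I_\alpha(U)$, Proposition 4 gives $M_1=V$. The action of $\mathfrak g$ on $M_1$ determines $U$. The eigenvalue of $z$ then determines $\alpha$. ∎

## 6. Comparison with the original statement

Let $n\ge2$. In the notation of [BKLR], and up to the sign convention for $\alpha$, we have $T_\alpha(U)=\operatorname{Tens}_\alpha V$ and $\Omega^k_\alpha=\Omega_{k,\alpha}$. The modules $V$ excluded in (a) are
$$\theta\otimes F^k=\bar\Omega^k_c,\qquad \theta\otimes G^k\cong\Lambda^k(\mathbb C^{1|n})^*.$$
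The two degenerate series of [BKLR, Theorem 4.11] are $(\Omega^k_\alpha)^*/\ker d^*$ for $k\ge1$, and the conformal duals of these for $k\ge2$. We check that they are our series (b) and (c).

**Proposition 6.** *For $k\geq1$ we have $(\Omega^k_\alpha)^*/\ker d^*\cong\Sigma^k_{-\alpha}/\ker d$. For $k\ge2$, the conformal dual of this module is $\Omega^{k-1}_\alpha/\ker d$.*

*Proof.* It suffices to treat $R=W_n$. We first compute the dual of a tensor module; see [CCK] for a general theory.

Write $T_0(U)=\mathbb C[\partial]\otimes\Lambda\otimes U$, with $\partial_0=-\partial$ and $t=d/d\partial$. Each $a_\lambda$ acts as $Q(\lambda,\partial)e^{\lambda t}$ for a polynomial matrix $Q$. By the definition of the conformal dual, it acts on $T_0(U)^*$ as
$$-Q(\lambda,-\partial-\lambda)^\top e^{\lambda t}=-e^{\lambda t}Q(\lambda,-\partial)^\top,$$
where $\top$ is the supertranspose. This is minus the formal adjoint.

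Identify $\Lambda^*$ with $\Lambda$ by the Berezin integral, so that $x_i^\dagger=x_i$ and $\partial_i^\dagger=-\partial_i$. Then $-X^\dagger=X+\operatorname{div}X$, and $\operatorname{div}X$ is the second term of (1) for the module $G^0$. Dualizing also reverses the sign of $\alpha$. Hence
$$T_\alpha(U)^*\cong T_{-\alpha}(U^*\otimes G^0),\qquad\text{and so}\qquad(\Omega^k_\alpha)^*\cong\Sigma^k_{-\alpha}.$$

For $k\ge1$, the submodule $\ker d^*\subset\Sigma^k_{-\alpha}$ is proper, so it lies in $\ker d$ by Proposition 4. It is nonzero, since it contains $d^*(\Omega^{k+1}_\alpha)^*$. By Lemma 3, $\ker d/\ker d^*$ is finite-dimensional. It embeds in the free $\mathbb C[\partial]$-module $(\Omega^{k-1}_\alpha)^*$, so it is zero. This proves the first assertion.

The dual of $(\Omega^k_\alpha)^*/\ker d^*$ is the double annihilator of $d\Omega^{k-1}_\alpha$. It consists of the elements of $\Omega^k_\alpha$ that are torsion modulo $d\Omega^{k-1}_\alpha$. For $k\ge2$, the field $\sum_{i\ge1}\xi_i\partial_i$ acts diagonally on $\Omega^k$ with positive eigenvalues. Cartan's formula then gives $d\Omega^{k-1}=\ker d$. As $\Omega^k/\ker d$ is torsion-free, the dual is $d\Omega^{k-1}_\alpha\cong\Omega^{k-1}_\alpha/\ker d$. ∎

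**Ranks.** The vacuum spaces in Lemma 3 show that the modules (b) and (c) have ranks $2^n\binom{n+k-2}{k-1}$ and $2^n\binom{n+k-1}{k}$. For $S_{2,0}$ these are $4k$ and $4k+4$, in agreement with [CL].

**Two corrections.** Our theorem differs from the printed statements of [BKLR] in two places.

First, the trivial module $V$ must be excluded from part (a) of their Theorem 4.11. This is only an indexing slip, since their Theorem 4.7 does list it as an exception.

Second, their Section 6 drops the parameter $\alpha$ for $\tilde S_n$ and for $S_{n,b}$ with $b\ne0$. Step 4 shows that different values of $\alpha$ give non-isomorphic modules for these algebras too.

For $S_{n,b}$ the relation between the two statements is as follows. On $\mathcal A(S_{n,b})$ we have $\operatorname{div}X=-bX(t)$. So multiplication by $e^{-bct}$ is an isomorphism
$$T_\alpha(U\otimes\mathbb C_{c\operatorname{str}})\cong T_{\alpha-bc}(U)\qquad(c\in\mathbb C).$$
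When $b\neq0$, one may therefore trade $\alpha$ in (a) for the action of the centre of $\mathfrak{gl}(1|n)$, as in [BKLR, Theorem 6.1]. But then all character twists of the excluded modules must also be removed from (a), and $\alpha$ must be kept in (b) and (c).
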